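\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\me}{\mathrm{e}}

\title{How Simply Can a Random Graph Be Defined\\ in First Order Logic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(G)$ be the least quantifier depth of a first order sentence that
describes a graph $G$ up to isomorphism. Kim, Pikhurko, Spencer and Verbitsky
showed that $D(G)=\log_{1/p}n+O(\ln\ln n)$ for a random graph with constant
edge probability $p\le\frac12$.

We give a short proof of their theorem, including its explicit error term. The
defining sentence is written down directly, and the only probabilistic tools
are the union bound and Chebyshev's inequality. One further second moment
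calculation confines $D(G)$ to six consecutive values, for every constant $p$
and without any restriction on $n$.
\end{abstract}

\section{Introduction}\label{intro}

This paper is about describing a graph by a first order sentence. Such a
sentence is built from variables ranging over the vertices, the relations $=$
and $\sim$ (adjacency), the Boolean connectives, and the quantifiers $\forall$
and $\exists$. The \emph{depth} of a formula is the greatest length of a chain
of nested quantifiers in it. A sentence \emph{defines} a graph $G$ if the graphs
satisfying it are precisely those isomorphic to $G$. We write $D(G)$ for the
least depth of a sentence defining $G$.

Let $G\in\CG(n,p)$ be the Erd\H os--R\'enyi random graph with constant
$p\in(0,\frac12]$, and put $q=1-p$. (Larger $p$ is handled by passing to the
complement.) An event holds \emph{whp} if its probability tends to $1$ as
$n\to\infty$. The main theorem of Kim, Pikhurko, Spencer and
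Verbitsky~\cite{KPSV}, stated in full as Theorem~\ref{main} below, gives whp
\[
 D(G)=\log_{1/p}n+O(\ln\ln n).
\]

Their upper bound comes from a recursive strategy in the Ehrenfeucht game, which
descends through the common neighborhoods of longer and longer sequences of
vertices. It needs rigidity and non-embeddability properties of all these
neighborhoods simultaneously. The recursion ends with a two-step \emph{sieve}: a
set $X$ identifies some vertices by their adjacencies to it, and these vertices
identify all the others.

For $p=\frac12$ it is observed in~\cite[Section~4]{KPSV} that the sieve can be
applied to the whole graph, even with a better second order term. Pikhurko and
Verbitsky~\cite[Section~6]{PV} carry this out, using the game and a martingale
inequality to show that $X$ identifies $n^{1-o(1)}$ vertices. Theirs is the
simplest earlier argument known to us, and the closest to ours. It treats only
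$p=\frac12$. For $p<\frac12$, identifying a typical vertex requires $|X|$ to be
about $\ln n/(-p\ln p-q\ln q)$, which is too large by a constant factor.

Our point is that typical vertices can be ignored in the first step. Fix any set
$X$ of $\lceil\log_{1/p}n\rceil$ vertices and look only at the vertices adjacent
to \emph{all but two} members of $X$. There are $\Theta(\ln^2n)$ such adjacency
patterns, and each occurs exactly once with probability bounded away from zero.
So $X$ identifies $\Omega(\ln^2n)$ vertices, while $O(\ln n)$ would already
suffice to identify the rest. This works for every $p$ and makes the recursion,
the rigidity properties and the exponential tail estimates unnecessary. We also
replace the game by one explicit sentence.

Section~\ref{names} gives this sentence and Section~\ref{constant} proves the
theorem. Together they form the complete proof, which relies on no result
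of~\cite{KPSV} or~\cite{PV}.

Section~\ref{bounded} is a supplement, in which the error term is reduced to a
constant. Such a bound was obtained in~\cite[Theorem~12]{KPSV} for $p=\frac12$
and a special sequence of $n$, and the case of arbitrary $n$ was left open
there. Benjamini and Zhukovskii~\cite{BZ} reached a bounded error for all $n$ in
the related problem of distinguishing two independent samples of
$\CG(n,\frac12)$. We know of no earlier such result for $D(G)$.
Section~\ref{remarks} contains some closing comments.

\section{Naming the Vertices}\label{names}

Let $G=(V,E)$ be a graph and let $X=\{a_1,\dots,a_k\}\subset V$. A \emph{name}
of a vertex $v$ \emph{over} $X$ is a formula $\phi(x_1,\dots,x_k,z)$ such that,
when each $x_i$ is given the value $a_i$, the only value of $z$ making $\phi$
true in $G$ is $v$. We abbreviate the formula to $\phi(z)$. For example, $z=x_i$
is a name of $a_i$ of depth $0$.

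The two lemmas below put the sieve of~\cite[Section~3.2]{KPSV} in the language
of formulas. The first is a standard device, which also appears in the informal
outline of the proof in~\cite{KPSV}.

\begin{lemma}\label{sentence}
If every vertex $v$ has a name $\phi_v$ over $X$ of depth at most $d$, then
$D(G)\le|X|+d+2$.
\end{lemma}

\begin{proof}
For $u,v\in V$, let $\theta_{uv}(z,z')$ be the quantifier-free formula saying
that $z,z'$ are equal iff $u,v$ are, and adjacent iff $u,v$ are. The sentence
\[
 \exists x_1\dots\exists x_k\Big(
 \bigwedge_{v}\exists z\,\phi_v(z)\ \wedge\
 \forall z\bigvee_{v}\phi_v(z)\ \wedge\
 \bigwedge_{u,v}\forall z\,\forall z'\,
 \big(\phi_u(z)\wedge\phi_v(z')\Rightarrow\theta_{uv}(z,z')\big)\Big)
\]
has depth at most $k+d+2$ and is true in $G$. Suppose that it is true in a graph
$H$, and fix witnesses for $x_1,\dots,x_k$. By the first clause and the case
$u=v$ of the third, each $\phi_v$ holds for exactly one vertex $f(v)$ of $H$.
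The map $f$ is onto by the second clause. By the third, it is injective and
preserves adjacency and non-adjacency. Thus $H\cong G$.
\end{proof}

The \emph{trace} of a vertex on a set $Y$ is the set of its neighbors in $Y$. As
in~\cite{KPSV}, we say that $Y$ \emph{sifts out} $v\notin Y$ if no other vertex
outside $Y$ has the same trace on $Y$ as $v$.

\begin{lemma}\label{sift}
If every $y\in Y$ has a name $\phi_y$ over $X$ of depth at most $d$, then every
vertex $v$ sifted out by $Y$ has a name over $X$ of depth at most $d+1$.
\end{lemma}

\begin{proof}
The following formula says that $z$ lies outside $Y$ and has the same trace on
$Y$ as $v$:
\[
 \bigwedge_{y\in Y}\neg\phi_y(z)\ \wedge
 \bigwedge_{y\in Y,\ y\sim v}\exists t\,(\phi_y(t)\wedge t\sim z)\ \wedge
 \bigwedge_{y\in Y,\ y\not\sim v}\neg\exists t\,(\phi_y(t)\wedge t\sim z).
 \qedhere
\]
\end{proof}

\section{Constant Edge Probability}\label{constant}

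We can now state the theorem in its original form.

\begin{theorem}[Kim, Pikhurko, Spencer and Verbitsky]\label{main}
Fix $p\in(0,\frac12]$. Then $G\in\CG(n,p)$ whp satisfies
\begin{equation}\label{eq:main}
 -O(1)\le D(G)-\log_{1/p}n+2\log_{1/p}\ln n
 \le(2+o(1))\,\frac{\ln\ln n}{-p\ln p-q\ln q}.
\end{equation}
\end{theorem}

Put
\[
 r=\log_{1/p}n-2\log_{1/p}\ln n+\log_{1/p}\ln(1/p),
 \qquad\text{so that}\qquad np^r=\ln n\cdot\log_{1/p}n.
\]
We shall prove that whp
\begin{equation}\label{eq:ours}
 \lfloor r\rfloor+2\le D(G)\le\lceil\log_{1/p}n\rceil+3.
\end{equation}
This implies~\eqref{eq:main}. For the lower bound this is immediate. For the
upper bound, $q\ge p$ gives $-p\ln p-q\ln q\le\ln(1/p)$, so the middle
expression in~\eqref{eq:main} is less than
\[
 4+\frac{2\ln\ln n}{\ln(1/p)}\le4+\frac{2\ln\ln n}{-p\ln p-q\ln q}.
\]

\subsection{The Lower Bound}

This half is the classical extension argument, going back to Fagin~\cite{Fagin}
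and used in~\cite{KPSV}. We include it for completeness.

A graph has the \emph{$l$-extension property} if, whenever $A$ and $B$ are
disjoint vertex sets with $|A|+|B|\le l$, some vertex outside $A\cup B$ has
trace $A$ on $A\cup B$. For $n\ge l$ it is enough to check the case $|A|+|B|=l$.
Since $q\ge p$, the property fails in $\CG(n,p)$ with probability at most
\begin{equation}\label{eq:ext}
 \binom nl2^l(1-p^l)^{n-l}\le\frac{2^l}{l!}\,\me^{\,l\ln n-np^l+lp^l}.
\end{equation}

\begin{lemma}\label{ext}
Every graph $G$ with the $l$-extension property satisfies $D(G)\ge l+2$.
\end{lemma}

\begin{proof}
For fixed $l$ the bound~\eqref{eq:ext} tends to $0$, so some graph $H$ with more
vertices than $G$ has the property too. Call an $i$-tuple of vertices of $G$ and
an $i$-tuple of vertices of $H$ \emph{alike} if they have the same equalities
and adjacencies. If $i\le l$ and a vertex is appended to one of two alike
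tuples, then a vertex can be appended to the other so that they stay alike:
either repeat an entry or use the extension property. By induction on $d$, alike
$i$-tuples therefore satisfy the same formulas of depth $d$ whenever
$i+d\le l+1$. Taking $i=0$, we see that no sentence of depth at most $l+1$
separates $G$ from $H$.
\end{proof}

For $l=\lfloor r\rfloor$ and large $n$ we have $np^l\ge np^r\ge l\ln n$ and
$lp^l\le1$. Hence~\eqref{eq:ext} is at most $\me\,2^l/l!=o(1)$, and
Lemma~\ref{ext} gives the lower bound in~\eqref{eq:ours}.

\subsection{The Upper Bound}\label{upper}

We need a familiar fact about balls and boxes.

\begin{lemma}\label{balls}
Suppose that $N$ balls are thrown independently. Each ball lands in any given
one of $M$ boxes with probability $\beta$, and misses them all with probability
$1-M\beta$. If $N,M\to\infty$ and $N\beta=\Theta(1)$, then whp $\Omega(M)$ boxes
receive exactly one ball.
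\end{lemma}

\begin{proof}
A given box receives exactly one ball with probability
$\alpha=N\beta(1-\beta)^{N-1}=\Theta(1)$. Two given boxes both do so with
probability
\[
 N(N-1)\beta^2(1-2\beta)^{N-2}\le\frac{\alpha^2}{(1-\beta)^2}=(1+o(1))\,\alpha^2.
\]
The number of such boxes thus has mean $\alpha M$ and variance $o(M^2)$. By
Chebyshev's inequality it is whp at least $\alpha M/2$.
\end{proof}

Let $k=\lceil\log_{1/p}n\rceil$, so that $p<np^k\le1$. Fix a set
$X=\{a_1,\dots,a_k\}$ of vertices, and expose only the pairs that meet $X$. The
balls are the $N=n-k$ vertices outside $X$, and the boxes are the $M=\binom k2$
two-element subsets of $X$. A vertex lands in the box $S$ if its trace on $X$ is
$X\setminus S$. This has probability $\beta=p^{k-2}q^2$, so $N\beta=\Theta(1)$.
Let $Y$ be the set of vertices that land in a box and are alone there. By
Lemma~\ref{balls}, whp $|Y|=\Omega(\ln^2n)$.

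Now expose the remaining pairs, which are independent of the choice of $Y$. The
probability that some two vertices outside $X\cup Y$ have the same trace on $Y$
is at most
\begin{equation}\label{eq:sieve}
 n^2(p^2+q^2)^{|Y|}=n^2\me^{-\Omega(\ln^2n)}=o(1).
\end{equation}
So whp $X\cup Y$ sifts out every vertex outside it.

Every vertex of $X\cup Y$ has a name over $X$ of depth $0$. Indeed, for the
vertex of $Y$ in the box $S$, the name says that $z$ differs from all the $x_i$
and that $z\sim x_i$ iff $a_i\notin S$. By Lemma~\ref{sift}, all vertices have
names of depth at most $1$, and Lemma~\ref{sentence} gives $D(G)\le k+3$. This
proves~\eqref{eq:ours} and Theorem~\ref{main}.\qed

\section{A Bounded Error Term}\label{bounded}

The same construction, with a carefully chosen $X$, comes within a constant of
the lower bound.

\begin{theorem}\label{sharp}
Fix $p\in(0,\frac12]$ and $\varepsilon>0$. Then $G\in\CG(n,p)$ whp satisfies
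\[
 \lfloor r\rfloor+2\le D(G)\le\lceil r+\varepsilon\rceil+5.
\]
In particular, $D(G)$ is concentrated on at most six values.
\end{theorem}

Only the upper bound is left to prove. Suppose that the boxes use only a part
$W$ of $X$. Then all that the names need to know about $U=X\setminus W$ is
whether a vertex is adjacent to the whole of it. If $U$ is the common
neighborhood of $W$, this can be expressed with one quantifier instead of $|U|$.

Keep $k=\lceil\log_{1/p}n\rceil$ and $N=n-k$, and let
\[
 w=\lceil r+\varepsilon\rceil,\qquad m=k-w=\Theta(\ln\ln n).
\]
Note that $np^w=\Theta(\ln^2n)$ and $p^{-m}=\Theta(\ln^2n)$. Fix a set $U$ of
$m$ vertices. For a $w$-set $W\subset V\setminus U$, let $\CE_W$ be the event
that the set of common neighbors of $W$ is exactly $U$.

\subsection{The Names}

\begin{lemma}\label{planted}
Fix $W$. Conditioned on $\CE_W$, whp every vertex has a name over $W$ of depth
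at most~$3$.
\end{lemma}

\begin{proof}
Let $X=U\cup W$. The event $\CE_W$ says that all pairs between $U$ and $W$ are
edges and that no vertex outside $X$ is adjacent to all of $W$. After the
conditioning, the $N$ vertices outside $X$ still have independent traces on $X$,
and the pairs not meeting $W$ are unaffected.

Repeat the argument of Section~\ref{upper}, taking as boxes only the $\binom w2$
two-element subsets of $W$. Now $\beta=p^{k-2}q^2/(1-p^w)$, so again
$N\beta=\Theta(1)$. By Lemma~\ref{balls} and~\eqref{eq:sieve}, whp the vertices
outside $X\cup Y$ have distinct traces on $Y$. Also, whp the vertices of $U$
have distinct traces on $V\setminus X$, since this fails with probability at
most $m^2(p^2+q^2)^N$.

Over $W$, membership in $U$ is expressed by the quantifier-free formula
$\psi(t)=\bigwedge_{i=1}^w t\sim x_i$. The vertex of $Y$ in the box $S$
therefore has a name of depth $1$: it says that $z\notin W$, that the trace of
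$z$ on $W$ is $W\setminus S$ (which forces $z\notin U$), and that
$\forall t\,(\psi(t)\Rightarrow t\sim z)$.

A vertex outside $X\cup Y$ differs from every other such vertex in its trace on
$Y$, and from every vertex of $U$ in its trace on $W$. So it is sifted out by
$W\cup Y$. By Lemma~\ref{sift}, all vertices of $V\setminus U$ have names of
depth at most $2$. Finally, $V\setminus U$ sifts out each vertex of $U$, and we
apply Lemma~\ref{sift} once more.
\end{proof}

\subsection{The Second Moment}

Let $Z$ be the number of sets $W$ for which $\CE_W$ holds. The next calculation
adapts the one of Wieland and Godbole~\cite{WG} for dominating sets, which
corresponds to $U=\emptyset$ in the complement of $G$. Sets with no common
neighbor are also the tool of~\cite{BZ}.

\begin{lemma}\label{second}
Whp $Z\ge E[Z]/2$.
\end{lemma}

\begin{proof}
Each $\CE_W$ has probability $P=p^{mw}(1-p^w)^N$. Let $|W\cap W'|=j$. If both
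$\CE_W$ and $\CE_{W'}$ hold, then all $m(2w-j)$ pairs between $U$ and $W\cup W'$
are edges. Moreover, each of the at least $N-w$ vertices outside
$U\cup W\cup W'$ is a common neighbor of neither $W$ nor $W'$. For one vertex
this has probability
\[
 1-2p^w+p^{2w-j}\le(1-p^w)^2\exp\Big(\frac{p^{2w-j}}{(1-p^w)^2}\Big).
\]
These conditions are independent. Since $wp^w$ and $np^{2w}$ are $o(1)$, we get,
uniformly in $0\le j\le w$,
\[
 \Pr[\,\CE_W\cap\CE_{W'}\,]\le(1+o(1))\,P^2\,p^{-mj}\exp(np^{2w-j}).
\]

For $j=0$ this is $(1+o(1))P^2$. Let $1\le j\le w$. We have
$p^{w-j}\le\prod_{i=j}^{w-1}\frac i{i+1}=\frac jw$. Also, for some constant
$\delta>0$ and all large $n$,
\[
 np^w\le p^\varepsilon\ln n\cdot\log_{1/p}n\le(1-\delta)\,w\ln n.
\]
Hence $\exp(np^{2w-j})\le n^{(1-\delta)j}$. Given $W$, the proportion of sets
$W'$ with $|W\cap W'|=j$ is at most $\binom wj(\frac w{n-m})^j$. Therefore
\[
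 \frac{E[Z^2]}{E[Z]^2}\le(1+o(1))
 \Big(1+\sum_{j=1}^w\Big(\frac{w^2p^{-m}n^{1-\delta}}{n-m}\Big)^j\Big)=1+o(1),
\]
and Chebyshev's inequality applies.
\end{proof}

\subsection{Completing the Proof}

We finish by counting bad witnesses, as is done in~\cite[Section~6]{KPSV}. Call
$W$ \emph{bad} if $\CE_W$ holds but some vertex has no name over $W$ of depth at
most $3$. By Lemma~\ref{planted} and symmetry, the expected number of bad sets
is $o(E[Z])$. By Markov's inequality there are whp fewer than $E[Z]/2$ of them.
By Lemma~\ref{second}, whp some $W$ satisfies $\CE_W$ and is not bad.
Lemma~\ref{sentence} then gives $D(G)\le w+5$, which proves
Theorem~\ref{sharp}.\qed

\section{Concluding Remarks}\label{remarks}

The recursive proof in~\cite{KPSV} does not keep the number of quantifier
alternations bounded. The sentence of Section~\ref{upper} needs only one
alternation. Indeed, it asserts that each quantifier-free name $\phi_y$,
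$y\in X\cup Y$, holds for exactly one vertex. Given this,
$\exists t\,(\phi_y(t)\wedge t\sim z)$ is equivalent to
$\forall t\,(\phi_y(t)\Rightarrow t\sim z)$. Make this replacement at every
positive occurrence and move the negations inward. The depth does not change,
and in every chain of nested quantifiers the existential ones come first. Thus
the upper bound in~\eqref{eq:ours} holds for sentences of this restricted form.

We have made no attempt to optimize the constant $5$ in Theorem~\ref{sharp}. The
depth needed to distinguish two independent samples of $\CG(n,\frac12)$ is
concentrated on three values~\cite{BZ}. It would be interesting to know whether
the same is true of $D(G)$.

\end{document}
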